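# The deficit in the Carlen–Lieb logarithmic trace inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Carlen and Lieb proved that $\operatorname{Tr}X\log F(Z,Y)\le \operatorname{Tr}X(\log X+q\log Y)$ for a class of concave, homogeneous, unitarily covariant matrix functions $F$. We show that monotonicity can replace these three hypotheses, and we add an explicit entropy remainder. For every $X$ and $Y$, in every dimension, this remainder is within $0.84$ of the best possible one. We also obtain the optimal order of stability when the deficit is small. Consequences include a closed formula for the measured relative entropy up to an absolute additive constant, and a new reverse Golden–Thompson inequality.

## 1. Known results and new results

Let $\mathbf P_n$ be the set of positive definite $n\times n$ matrices. A *state* is an element of $\mathbf P_n$ of trace one. Put $S(\rho)=-\operatorname{Tr}\rho\log\rho$ and $D(\rho\|\sigma)=\operatorname{Tr}\rho(\log\rho-\log\sigma)$.

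### Previous work

Suppose that $F:\mathbf P_n\times\mathbf P_n\to\mathbf P_n$ is concave and homogeneous of degree one in its first variable, is unitarily covariant, and equals $ZY^q$ on commuting pairs $(Z,Y)$. The main theorem of Carlen and Lieb [CL, Theorem 1.1] states that
$$\operatorname{Tr}X\log F(Z,Y)\le \operatorname{Tr}X(p\log X+q\log Y)\qquad\text{if }\operatorname{Tr}Z=\operatorname{Tr}X, \tag{1}$$
with $p=1$. They also prove (1) for $Y^{q/2}Z^pY^{q/2}$ and for weighted geometric means, extending inequalities of Hiai and Petz [HP2] and of Ando and Hiai. Multivariate versions of the Hiai–Petz inequality are due to Sutter, Berta and Tomamichel [SBT]. Hiai [Hi] proved log-majorizations that strengthen the geometric mean case.

For $p=1$, the best bound on the left side of (1) over all such $F$ and all $Z$ is Donald's measured relative entropy $D_M(X\|Y^{-q})$. For a state $\rho$ it is given by
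$$D_M(\rho\|\sigma)=\sup\{\operatorname{Tr}\rho\log\omega:\ \omega\in\mathbf P_n,\ \operatorname{Tr}\sigma\omega\le1\}; \tag{2}$$
see [CL, BFT]. No closed form is known. The gap $D-D_M$ vanishes exactly when $\rho$ and $\sigma$ commute (Petz; see [BFT]). The pinching method [HP1, Ha] gives
$$D(\rho\|\sigma)-D_M(\rho\|\sigma)\le S(\mathcal P_\sigma\rho)-S(\rho)\le\log|\operatorname{spec}\sigma|, \tag{3}$$
where $\mathcal P_\sigma$ is the pinching onto the eigenspaces of $\sigma$. This bound can be far from the truth. When $\sigma$ is nearly scalar, the left side is nearly zero, while the middle term can be nearly $\log n$. To my knowledge, no dimension-free two-sided estimate of the gap was known.

### The main theorem

Fix $Y\in\mathbf P_n$, $q\in\mathbb R$ and $p>0$. We take $X$ and $Z$ to be states; the case of a general common trace follows by scaling. The deficit in (1) is
$$\delta=\frac1p\operatorname{Tr}X\big(p\log X+q\log Y-\log F(Z,Y)\big).$$
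In an eigenbasis of $Y$, with eigenvalues $y_j$, define
$$\widehat X_{jk}=\frac{2(y_jy_k)^{q/2}}{y_j^q+y_k^q}\,X_{jk},\qquad \chi=S(\widehat X)-S(X).$$
Section 2 shows that $\widehat X$ is a state and that $\chi\ge0$, with equality exactly when $X$ commutes with $Y^q$. Our only hypothesis on $F$ is
$$\operatorname{Tr}\big(Y^{-q/2}F(Z,Y)Y^{-q/2}\big)^{1/p}\le\operatorname{Tr}Z. \tag{T}$$

**Theorem 1.** *Let $0<p\le2$ and $c_0=\frac12\log\frac{5\pi e}{8}<0.84$.*

**(a)** *Suppose that $p\le1$, that $F(Z,Y)=Z^pY^q$ whenever $Z\in\mathbf P_n$ commutes with $Y$, and that $Z_1^p\le Z_2^p$ implies $F(Z_1,Y)\le F(Z_2,Y)$ on $\mathbf P_n$. Then (T) holds. This includes every $F$ in [CL, Theorem 1.1].*

**(b)** *If (T) holds, then $\delta\ge0$ and*
$$\chi\le\delta+c_0, \tag{4}$$
$$\chi\le700\,\delta\log(e+1/\delta). \tag{5}$$
*The right side of (5) is read as $0$ when $\delta=0$.*

**(c)** *For $F(Z,Y)=Y^{q/2}Z^pY^{q/2}$ and every $X,Y$, there is an explicit state $Z$ with $\delta\le\chi$.*

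**(d)** *The coefficient of $\delta$ in (4) cannot be reduced, whatever the additive constant. The order $\delta\log(1/\delta)$ in (5) is optimal as $\delta\to0$.*

In particular, (1) improves to
$$\operatorname{Tr}X\log F(Z,Y)\le\operatorname{Tr}X(p\log X+q\log Y)-p\big(S(\widehat X)-S(X)-c_0\big)_+ .$$
Inequality (5) supplies a positive, dimension-free remainder in the remaining range $0<\chi\le c_0$. Section 7 covers $p>2$ and the geometric means.

**Corollary 2.** *Let $\rho,\sigma$ be states. In an eigenbasis of $\sigma$, put $\widehat\rho_{jk}=\frac{2\sqrt{\sigma_j\sigma_k}}{\sigma_j+\sigma_k}\rho_{jk}$.*

**(i)** $D(\widehat\rho\|\sigma)\le D_M(\rho\|\sigma)\le D(\widehat\rho\|\sigma)+c_0$.

**(ii)** *If distinct eigenvalues of $\log\sigma$ differ by at least $\ell>0$, then*
$$D_M(\rho\|\sigma)\le D(\mathcal P_\sigma\rho\|\sigma)+\tfrac12\log\Big(\tfrac{\pi e}{8}\big(1+16\pi^2/\ell^2\big)\Big).$$

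**(iii)** *If $\rho\sigma\ne\sigma\rho$, then as $N\to\infty$,*
$$D_M(\rho^{\otimes N}\|\sigma^{\otimes N})=N D(\rho\|\sigma)-\tfrac12\log N+O(1).$$

The lower bound in (i) strengthens (3), because $\mathcal P_\sigma\widehat\rho=\mathcal P_\sigma\rho$ and pinching increases entropy.

The main new tools are an operator majorant (Lemma 3) and a reverse Golden–Thompson inequality (Proposition 5). The use of harmonic measure on a strip for entropy inequalities follows [JRSWW, SBT].

## 2. Preliminaries

We write $\|\cdot\|_s$ for the Schatten norms. We use Hölder's inequality, the Lie product formula, and the operator monotonicity and concavity of $\log x$ and of $x^r$ for $0<r\le1$; see [Bh]. We also use the following results.

**(G)** Gibbs' inequality: $\operatorname{Tr}\rho H+S(\rho)\le\log\operatorname{Tr}e^H$ for states $\rho$ and Hermitian $H$.

**(A)** Araki–Lieb–Thirring [Ar]: for $A,B\in\mathbf P_n$, the function $a\mapsto\operatorname{Tr}(B^{a/2}A^aB^{a/2})^{1/a}$ is nondecreasing on $(0,\infty)$. Its limit at $0$ is $\operatorname{Tr}e^{\log A+\log B}$.

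**(E)** [Bh, Theorem IX.3.1]: $\|e^T\|_s\le\|e^{\operatorname{Re}T}\|_s$ for $s\ge1$, where $\operatorname{Re}T=(T+T^*)/2$.

**(M)** The multivariate Golden–Thompson inequality [SBT]: for Hermitian $H_k$ and $s\ge1$,
$$\log\Big\|e^{\sum_k H_k}\Big\|_s\le\int\beta(u)\log\Big\|\prod_ke^{(1+iu)H_k}\Big\|_s\,du .$$
Here $\beta(u)=\frac\pi2(1+\cosh\pi u)^{-1}$ is a probability density with characteristic function $x/\sinh x$.

**(R)** Data processing [FL]: for $\alpha>1$, the quantity
$$\widetilde D_\alpha(\tau\|\eta)=\frac1{\alpha-1}\log\operatorname{Tr}\big(\eta^{\frac{1-\alpha}{2\alpha}}\tau\,\eta^{\frac{1-\alpha}{2\alpha}}\big)^\alpha$$
does not increase under partial traces. The arguments may be semidefinite with $\operatorname{supp}\tau\subset\operatorname{supp}\eta$, and powers are then taken on the support.

### Change of variables

Set
$$\rho=X,\qquad\sigma=Y^{-q/p},\qquad K=\log\sigma,\qquad\omega=F(Z,Y)^{1/p},$$
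and define
$$Q_a(\omega)=\operatorname{Tr}(\sigma^{a/2}\omega^a\sigma^{a/2})^{1/a},\qquad Q_0(\omega)=\operatorname{Tr}e^{K+\log\omega}.$$
Then (T) says that $Q_p(\omega)\le1$, and
$$\delta=\operatorname{Tr}\rho(\log\rho-K-\log\omega).$$
By (A), condition (T) gives $Q_a(\omega)\le1$ for $0\le a\le p$. By (G), it follows that $\delta\ge0$.

Write $A_t=\sigma^{it}A\sigma^{-it}$. In an eigenbasis of $\sigma$ we have $(A_t)_{jk}=e^{it\kappa_{jk}}A_{jk}$, where $\kappa_{jk}=\log(\sigma_j/\sigma_k)$.

The probability density
$$m_a(t)=a^{-1}\operatorname{sech}(\pi t/a)$$
has characteristic function $\operatorname{sech}(a\kappa/2)$. It satisfies
$$\int t^2m_a=\frac{a^2}4,\qquad-\int m_a\log m_a=\log 2a,\qquad|(\log m_a)'|\le\frac\pi a,\qquad\int\big((\sqrt{m_a})'\big)^2=\frac{\pi^2}{8a^2}. \tag{6}$$
The harmonic measure of the strip $|\operatorname{Im}z|<a/2$, seen from a real point $t$, is $\frac12m_a(s-t)\,ds$ on each boundary line.

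Put $\Psi(A)=\int m_p(t)A_t\,dt$. This map is self-adjoint for the trace inner product, and $\widehat X=\Psi(\rho)$. For every state $\eta$,
$$\int m_p(t)D(\rho_t\|\eta)\,dt=\chi+D(\Psi(\rho)\|\eta)\ge\chi. \tag{7}$$
Taking $\eta=\Psi(\rho)$ shows that $\chi\ge0$, with equality exactly when $\rho_t$ is constant.

## 3. Monotonicity suffices: proof of (a)

Put $G(A)=Y^{-q/2}F(A^{1/p},Y)Y^{-q/2}$. Then $G$ preserves order and fixes every positive definite matrix that is diagonal in an eigenbasis $(e_j)$ of $Y$.

Let $A\in\mathbf P_n$ and $\varepsilon>0$. For large $M$, the Schur complement criterion gives
$$A\le(A_{jj}+\varepsilon)e_je_j^*+M(1-e_je_j^*).$$
Applying $G$ and letting $\varepsilon\to0$ gives $G(A)_{jj}\le A_{jj}$. Hence $\operatorname{Tr}G(A)\le\operatorname{Tr}A$, which is (T) for $p=1$.

For $\lambda>0$, let $A'=\lambda+(A-\lambda)_+$. Then $G(A')\ge G(A)$ and $G(A')\ge\lambda$. Therefore
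$$\operatorname{Tr}(G(A)-\lambda)_+\le\operatorname{Tr}(G(A')-\lambda)\le\operatorname{Tr}(A'-\lambda)=\operatorname{Tr}(A-\lambda)_+ .$$
For $p<1$, integration against $\lambda^{1/p-2}d\lambda$ gives $\operatorname{Tr}G(A)^{1/p}\le\operatorname{Tr}A^{1/p}$. With $A=Z^p$, this is (T).

Finally, suppose that $F(\cdot,Y)$ is concave and that $Z_1\le Z_2$. For any vector $x$, the function $s\mapsto\langle x,F(Z_1+s(Z_2-Z_1),Y)x\rangle$ is concave and nonnegative on $[0,\infty)$, so it is nondecreasing. Thus the functions of [CL, Theorem 1.1] satisfy our hypotheses with $p=1$. ∎

## 4. An operator majorant: proof of (4)

The next lemma bounds the whole orbit $K+\log\omega_t$ by the logarithm of a single state, at a scalar cost.

**Lemma 3.** *Let $0<r\le1$ and $Q_{2r}(\omega)\le1$. Let $\nu$ be a positive probability density on $\mathbb R$ such that*
$$d(t)=\int m_r(s-t)\log\frac{m_r(s-t)}{\nu(s)}\,ds$$
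*is finite for all $t$. Then there is a state $\tau$ with*
$$K+\log\omega_t\le\log\tau+d(t)\qquad\text{for all }t\in\mathbb R. \tag{8}$$
*If $\nu=m_r$, then $d(0)=0$, and $\tau$ also satisfies $\|[K,\log\tau]\|_\infty\le\pi/r$.*

*Proof.* Put $T=\omega^r\sigma^r$ and $R=\frac12(|T|+|T^*|)$. We have $\operatorname{Tr}|T|^{1/r}=Q_{2r}(\omega)\le1$. Since $1/r\ge1$, the triangle inequality gives $\operatorname{Tr}R^{1/r}\le1$. Hence
$$W=\int\nu(s)R_s^{1/r}\,ds$$
is positive definite and $\operatorname{Tr}W\le1$. Polar decomposition and Cauchy–Schwarz give, for every vector $x$,
$$|\langle x,Tx\rangle|\le\langle x,|T|x\rangle^{1/2}\langle x,|T^*|x\rangle^{1/2}\le\langle x,Rx\rangle .$$

Fix $x\ne0$ and consider the entire function
$$f(z)=\langle x,\sigma^{r/2+iz}\omega^r\sigma^{r/2-iz}x\rangle .$$
It is bounded on $|\operatorname{Im}z|\le r/2$ and positive on the real axis. Its boundary values are $f(s+ir/2)=\langle x,T_sx\rangle$ and $f(s-ir/2)=\langle x,T_s^*x\rangle$. Since $\log|f|$ is subharmonic and bounded above on the strip,
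$$\log f(t)\le\int m_r(s-t)\log\langle x,R_sx\rangle\,ds. \tag{9}$$

Fix $t$ and put $w(s)=\nu(s)/m_r(s-t)$. Operator concavity of the $r$-th power gives
$$W^r=\Big(\int m_r(s-t)\,w(s)R_s^{1/r}\,ds\Big)^r\ge\int m_r(s-t)\,w(s)^rR_s\,ds .$$
By the scalar Jensen inequality and (9),
$$\log\langle x,W^rx\rangle\ge\int m_r(s-t)\big(r\log w(s)+\log\langle x,R_sx\rangle\big)\,ds\ge\log f(t)-r\,d(t).$$
Since $x$ is arbitrary, $\sigma^{r/2}\omega_t^r\sigma^{r/2}\le e^{r d(t)}W^r$.

Define $\widetilde\omega=(\sigma^{-r/2}W^r\sigma^{-r/2})^{1/r}$. Then $\omega_t^r\le e^{rd(t)}\widetilde\omega^r$, so $\log\omega_t\le\log\widetilde\omega+d(t)$. By (A),
$$Q_0(\widetilde\omega)\le Q_r(\widetilde\omega)=\operatorname{Tr}W\le1 .$$
Thus $\tau=e^{K+\log\widetilde\omega}/Q_0(\widetilde\omega)$ satisfies (8).

Now let $\nu=m_r$. By (6), $m_r(s-t)\le e^{\pi|t|/r}m_r(s)$, so $W_t\le e^{\pi|t|/r}W$. Operator monotonicity gives first $\widetilde\omega_t^r\le e^{\pi|t|}\widetilde\omega^r$ and then $\log\tau_t-\log\tau\le\pi|t|/r$. Letting $t\to0$ from both sides gives $\pm i[K,\log\tau]\le\pi/r$. ∎

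**Proposition 4.** *Let $0<r\le1$ and $Q_{2r}(\omega)\le1$. For every probability measure $\mu$ on $\mathbb R$ with finite second moment $v$,*
$$S\Big(\int\rho_t\,d\mu(t)\Big)-S(\rho)\le\delta+\frac12\log\Big(\frac{\pi e}8\Big(1+\frac{4v}{r^2}\Big)\Big).$$

*Proof.* Apply Lemma 3 with $\nu$ the centered Gaussian density of variance $v_1=v+r^2/4$. By (6),
$$d(t)=-\log2r+\tfrac12\log(2\pi v_1)+\frac{t^2+r^2/4}{2v_1}.$$
So $\int d(t)\,d\mu(t)=\frac12\log(2\pi ev_1)-\log2r$, which is the stated constant. Call it $c$.

By (8),
$$\operatorname{Tr}\rho(K+\log\omega)=\operatorname{Tr}\rho_t(K+\log\omega_t)\le\operatorname{Tr}\rho_t\log\tau+d(t).$$
The left side equals $-S(\rho)-\delta$. Integrate against $\mu$ and write $\bar\rho=\int\rho_t\,d\mu$. By (G),
$$-S(\rho)-\delta\le\operatorname{Tr}\bar\rho\log\tau+c\le-S(\bar\rho)+c.\qquad∎$$

Taking $r=p/2$ and $d\mu=m_p\,dt$, so that $v=p^2/4$, proves (4).

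## 5. A reverse Golden–Thompson inequality: proof of (c)

**Proposition 5.** *For every $p>0$ and every Hermitian $C$,*
$$Q_p\big(e^{\Psi(C)-K}\big)\le\operatorname{Tr}e^C .$$
*In particular, taking $p=1$ and $C=H+K$, for all Hermitian $H$ and $K$,*
$$\operatorname{Tr}\Big[e^K\exp\Big(\int\frac{e^{itK}He^{-itK}}{\cosh\pi t}\,dt\Big)\Big]\le\operatorname{Tr}e^{H+K}.$$

*Proof.* Put $B=\Psi(C)$ and $B(s)=\sigma^{-s}B\sigma^s$ for $0\le s<p/2$. Then
$$(\operatorname{Re}B(s))_{jk}=\frac{\cosh(s\kappa_{jk})}{\cosh(p\kappa_{jk}/2)}\,C_{jk}.$$
The function $\kappa\mapsto\cosh(s\kappa)/\cosh(p\kappa/2)$ is the characteristic function of a probability measure. To see this, represent the bounded harmonic function $x+iy\mapsto e^{i\kappa x}\cosh\kappa y$ at the point $is$ by harmonic measure on the strip $|y|<p/2$.

Thus $\operatorname{Re}B(s)$ is an average of the matrices $C_t$. Since $\operatorname{Tr}\exp$ is convex and unitarily invariant, $\operatorname{Tr}e^{\operatorname{Re}B(s)}\le\operatorname{Tr}e^C$.

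Let $h=p/(2N)$, with the integer $N$ so large that $h\le1$. By (E),
$$\|e^{hB(s)}\|_{1/h}\le\big(\operatorname{Tr}e^{\operatorname{Re}B(s)}\big)^h\le(\operatorname{Tr}e^C)^h .$$
We also have the telescoping identity
$$(e^{hB}e^{-hK})^N\sigma^{p/2}=e^{hB(0)}e^{hB(h)}\cdots e^{hB((N-1)h)}.$$
By Hölder's inequality, the $2/p$-norm of this product is at most $(\operatorname{Tr}e^C)^{p/2}$. Letting $N\to\infty$ gives
$$\big\|e^{p(B-K)/2}\sigma^{p/2}\big\|_{2/p}^{2/p}\le\operatorname{Tr}e^C .$$
The left side is $Q_p(e^{B-K})$. ∎

To prove (c), take $C=\log\widehat X$ and $\omega_*=e^{\Psi(C)-K}$. Then $Q_p(\omega_*)\le1$, and self-adjointness of $\Psi$ gives
$$\operatorname{Tr}\rho(K+\log\omega_*)=\operatorname{Tr}\Psi(\rho)\log\widehat X=-S(\widehat X).$$
Choose
$$Z=\frac{(\sigma^{p/2}\omega_*^p\sigma^{p/2})^{1/p}}{Q_p(\omega_*)} .$$
Then $F(Z,Y)^{1/p}=\omega_*/Q_p(\omega_*)$, and $\delta=\chi+\log Q_p(\omega_*)\le\chi$. ∎

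## 6. Small deficits: proof of (5)

We first show that a small deficit forces the orbit of $\rho^{1/2}$ to stay close to $\rho^{1/2}$ on average. To turn this into an entropy bound without a dimensional factor, we then pass to the state $\tau$ of Lemma 3, whose orbit has bounded speed.

Let $\xi$ be the random variable that takes the value $\kappa_{jk}$ when the pair $(j,k)$ is drawn with probability $|(\rho^{1/2})_{jk}|^2$. It is symmetric, and $\mathbb E\xi^2=\|[K,\rho^{1/2}]\|_2^2$. Put $g(x)=(x/\sinh x)^2$.

**Lemma 6.** *If $0<a\le\frac12$ and $Q_a(\omega)\le1$, then $\delta\ge-\log\mathbb E\,g(a\xi/2)$.*

*Proof.* Put $L=\log\omega+K+\log\rho$ and $V=(\sigma^{a/2}\omega^a\sigma^{a/2})^{1/a}$, so that $\operatorname{Tr}V\le1$. By (G), $e^{-\delta/2}\le\operatorname{Tr}e^{L/2}$.

Apply (M) with $s=1/a$ to $\frac a2\log\omega$, $\frac a2K$ and $\frac a2\log\rho$. Jensen's inequality, followed by (A) with $2a\le1$, gives
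$$\operatorname{Tr}e^{L/2}\le\int\beta(u)\operatorname{Tr}\big(\rho_{au/2}^{a/2}V^a\rho_{au/2}^{a/2}\big)^{1/(2a)}du\le\operatorname{Tr}\Big[V^{1/2}\int\beta(u)\rho_{au/2}^{1/2}\,du\Big].$$
The last integral has squared Hilbert–Schmidt norm $\mathbb E\,g(a\xi/2)$. Cauchy–Schwarz finishes the proof. ∎

This direct consequence of [SBT] does not give (4). If $\rho$ tends to a pure state and all $|\kappa_{jk}|$ with $j\ne k$ tend to infinity, its bound tends to $-\log\sum_j\rho_{jj}^2$. In the same limit $\chi$ tends to $-\sum_j\rho_{jj}\log\rho_{jj}$, which can be arbitrarily large while the former quantity stays bounded.

Identify matrices with vectors in $\mathbb C^n\otimes\mathbb C^n$, so that the first marginal of $|A\rangle\langle A|$ is $AA^*$.

**Lemma 7.** *Let $\tau$ be any state. Put $\psi_t=\tau_t^{1/2}$ and $\Omega=\int m_p(t)|\psi_t\rangle\langle\psi_t|\,dt$, and let $\lambda_0\ge\lambda_1\ge\cdots$ be the eigenvalues of $\Omega$. Then*
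$$\sum_k(2k+1)\lambda_k\le\Big(\frac{\pi^2}8+p^2\|[K,\tau^{1/2}]\|_2^2\Big)^{1/2}. \tag{10}$$
*Moreover, for $\frac12<\gamma<1$,*
$$\chi\le\frac{\gamma D(\rho\|\tau)+\log\operatorname{Tr}\Omega^\gamma}{1-\gamma}. \tag{11}$$

*Proof.* The unit vector $\Xi(t)=\sqrt{m_p(t)}\,\psi_t$ in $L^2(\mathbb R)\otimes\mathbb C^{n^2}$ has Schmidt coefficients $\sqrt{\lambda_k}$. For $b>0$, the harmonic oscillator $bt^2-b^{-1}\partial_t^2$ has eigenvalues $2k+1$. Ky Fan's minimum principle, applied to the Schmidt vectors in $L^2(\mathbb R)$, gives
$$\sum_k(2k+1)\lambda_k\le b\|t\Xi\|^2+b^{-1}\|\Xi'\|^2 .$$
Since $\|\psi_t\|_2=1$, (6) gives $\|t\Xi\|^2=p^2/4$ and $\|\Xi'\|^2=\pi^2/(8p^2)+\|[K,\tau^{1/2}]\|_2^2$. Minimizing over $b$ proves (10).

For (11), put $s=(1-\gamma)/\gamma\in(0,1)$ and $\alpha=1/(1-s)$. Let $\Lambda=\Omega^\gamma/\operatorname{Tr}\Omega^\gamma$, and let $\eta$ be its first marginal. Every $\psi_t$ lies in the support of $\Lambda$. In particular, $\eta$ is positive definite.

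By (G) and (A),
$$(\alpha-1)\operatorname{Tr}\rho_t(\log\tau_t-\log\eta)-D(\rho_t\|\tau_t)\le\log\operatorname{Tr}e^{\alpha\log\tau_t+(1-\alpha)\log\eta}\le(\alpha-1)\widetilde D_\alpha(\tau_t\|\eta).$$
Rearranging and using (R), we obtain
$$D(\rho_t\|\eta)\le\frac1sD(\rho\|\tau)+\widetilde D_\alpha\big(|\psi_t\rangle\langle\psi_t|\,\big\|\,\Lambda\big)=\frac1s\Big(D(\rho\|\tau)+\log\langle\psi_t,\Lambda^{-s}\psi_t\rangle\Big).$$
Now integrate against $m_p$, and use (7) and Jensen's inequality. Since $\operatorname{Tr}\Omega\Lambda^{-s}=(\operatorname{Tr}\Omega^\gamma)^{1+s}$ and $(1+s)/s=1/(1-\gamma)$, this gives (11). ∎

*Proof of (5).* Take $\tau$ from Lemma 3 with $r=p/2$ and $\nu=m_r$. Then
$$D(\rho\|\tau)\le\delta,\qquad\|[K,\log\tau]\|_\infty\le2\pi/p .$$
Let $\Omega$ and $\lambda_k$ be as in Lemma 7.

*Step 1: the eigenvalues decay.* The logarithmic mean is at most the quadratic mean, so
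$$(\sqrt x-\sqrt y)^2\le\tfrac18(x+y)(\log x-\log y)^2 .$$
Computing in an eigenbasis of $\tau$ gives
$$\|[K,\tau^{1/2}]\|_2^2\le\tfrac14\operatorname{Tr}\tau\,|[K,\log\tau]|^2\le\pi^2/p^2 .$$
By (10), $\sum_k(2k+1)\lambda_k<4$. Hölder's inequality then gives
$$\sum_{k\ge1}\lambda_k^{2/3}\le4^{2/3}\Big(\sum_{k\ge1}(2k+1)^{-2}\Big)^{1/3}<2. \tag{12}$$

*Step 2: the top eigenvalue is close to one.* Let $a=\min(p,\frac12)$, so that $p\le4a$. Using $\sinh^2x\ge x^2+x^4/3$ for the last inequality,
$$1-\operatorname{sech}4x\le\min(1,8x^2)\le\frac{25x^2}{3+x^2}\le25(1-g(x)).$$
Hence Lemma 6 gives
$$\int m_p(t)\|\rho_t^{1/2}-\rho^{1/2}\|_2^2\,dt=2\,\mathbb E\big[1-\operatorname{sech}(p\xi/2)\big]\le50\big(1-\mathbb E\,g(a\xi/2)\big)\le50\delta .$$
By (G) and (A),
$$\|\rho^{1/2}-\tau^{1/2}\|_2^2\le-2\log\operatorname{Tr}\rho^{1/2}\tau^{1/2}\le D(\rho\|\tau)\le\delta .$$
The number $\langle\psi_0,\psi_t\rangle$ is real, so $1-\langle\psi_0,\psi_t\rangle^2\le\|\psi_t-\psi_0\|_2^2$. Since $\lambda_0\ge\langle\psi_0,\Omega\psi_0\rangle$, the triangle inequality gives
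$$\sum_{k\ge1}\lambda_k\le\int m_p(t)\|\psi_t-\psi_0\|_2^2\,dt\le(\sqrt{50}+2)^2\delta\le83\delta. \tag{13}$$

*Step 3: interpolation.* Let $0<\theta<1$ and $\gamma=1-\theta/3$. By Hölder's inequality, (12) and (13),
$$\log\operatorname{Tr}\Omega^\gamma\le\sum_{k\ge1}\lambda_k^\gamma\le(83\delta)^{1-\theta}2^\theta\le83\,\delta^{1-\theta}.$$
So (11) gives
$$\chi\le\frac3\theta\big(\delta+83\,\delta^{1-\theta}\big).$$
If $\delta=0$, then $\chi=0$. Otherwise choose $\theta=1/\log(e+1/\delta)$, so that $\delta^{-\theta}\le e$. Since $3(1+83e)<700$, (5) follows. ∎

## 7. Sharpness, the corollary, and further cases

**Proof of Theorem 1(d).** Let $\rho$ tend to the projection onto $n^{-1/2}(1,\dots,1)$, and let $|\kappa_{jk}|\to\infty$ for $j\ne k$. Then $\chi\to\log n$, while (c) provides $Z$ with $\delta\le\chi$. Hence no inequality $\chi\le c\delta+C$ with $c<1$ holds in all dimensions.

For the second claim, take $p=1$ and
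$$\sigma=\begin{pmatrix}e^\varepsilon&0\\0&e^{-\varepsilon}\end{pmatrix},\qquad\rho=\frac12\begin{pmatrix}1&x\\x&1\end{pmatrix},\qquad\omega=\frac\rho{\cosh\varepsilon},\qquad 0<x<1 .$$
This corresponds to $Y=\sigma$, $q=-1$, $F(Z,Y)=Y^{-1/2}ZY^{-1/2}$, and the state $Z=\sigma^{1/2}\omega\sigma^{1/2}$. Here $\delta=\log\cosh\varepsilon$ for every $x$. As $x\uparrow1$, $\chi$ tends to the binary entropy of $(1-e^{-\delta})/2$. This is asymptotic to $\frac12\delta\log(1/\delta)$ as $\delta\to0$. ∎

The same example shows that (4) needs a positive additive constant. We do not claim that the numerical values $c_0$ and $700$ are optimal.

**Proof of Corollary 2.** Take $p=1$, $Y=\sigma$ and $q=-1$. By (2), $D-D_M$ is the infimum of $\delta$ over all $\omega$ with $Q_1(\omega)\le1$.

(i) Since $\chi=D(\rho\|\sigma)-D(\widehat\rho\|\sigma)$, this follows from (4) and Theorem 1(c).

(ii) Let $\phi(x)=\sqrt{2/\ell}\cos(\pi x/\ell)$ for $|x|\le\ell/2$, and let $\phi=0$ elsewhere. Let $\mu$ have density $|\mathcal F\phi|^2$, where $\mathcal F$ is the unitary Fourier transform. Its second moment is $\|\phi'\|^2=\pi^2/\ell^2$, and its characteristic function vanishes for $|\kappa|\ge\ell$. Hence $\int\rho_t\,d\mu=\mathcal P_\sigma\rho$. Apply Proposition 4 with $r=\frac12$.

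(iii) For the pair $(\rho^{\otimes N},\sigma^{\otimes N})$, the variable $\xi$ becomes a sum $\xi^{(N)}$ of $N$ independent copies of $\xi$. These copies are bounded and centered, and they have positive variance because $\rho\sigma\ne\sigma\rho$.

By the Berry–Esseen theorem, $\xi^{(N)}$ lies in any given unit interval with probability $O(N^{-1/2})$, uniformly in the interval. Since $g$ decays exponentially, $\mathbb E\,g(\xi^{(N)}/4)=O(N^{-1/2})$. Lemma 6 with $a=\frac12$ shows that the gap is at least $\frac12\log N-O(1)$.

Conversely, the gap is at most $\chi$ by Theorem 1(c). Apply Lemma 7 with $\tau=\rho^{\otimes N}$. Letting $\gamma\uparrow1$ in (11) gives $\chi\le-\sum_k\lambda_k\log\lambda_k$. By (10), the mean $\bar k=\sum_kk\lambda_k$ is $O(\sqrt N)$. A distribution on the nonnegative integers with mean $\bar k$ has entropy at most $1+\log(1+\bar k)$, by comparison with the geometric distribution. So the gap is at most $\frac12\log N+O(1)$. ∎

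**The case $p>2$.** Part (c) is unchanged. For (b), use the same proofs with $r=1$ and $a=\frac12$. Proposition 4 gives (4) with $c_0$ replaced by $\frac12\log\big(\frac{\pi e}8(1+p^2)\big)$. The constants in (12) and (13), and hence in (5), then depend only on $p$.

**Geometric means.** Hiai [Hi, Theorem 1.1(3)] proved that, for $\alpha>1$, the matrix $\big(B^{\frac{1-\alpha}{2\alpha}}AB^{\frac{1-\alpha}{2\alpha}}\big)^\alpha$ is log-majorized by $B^{1/2}(B^{-1/2}AB^{-1/2})^\alpha B^{1/2}$. For $b>0$ and $0<s<1$, take $\alpha=1/s$, $B=Y^b$ and
$$A=Y^b\#_sZ^b=Y^{b/2}(Y^{-b/2}Z^bY^{-b/2})^sY^{b/2}.$$
The majorizing matrix is then $Z^b$. Hence $F(Z,Y)=Y^b\#_sZ^b$ satisfies (T) with $p=bs$ and $q=b(1-s)$. So the remainder estimates also apply to the geometric mean inequality of [CL].
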